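\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\Om}{\Omega}
\newcommand{\dOm}{{\partial\Omega}}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\lo}{\lambda_\Omega}
\newcommand{\ld}{\lambda_{\partial\Omega}}
\newcommand{\laa}{\lambda_\alpha}
\newcommand{\Kb}{K_{\partial\Omega,\Omega}}
\newcommand{\Lb}{L_{\partial\Omega,\Omega}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\sect}{sect}

\begin{document}

\title[Functional inequalities for sticky-reflecting Brownian motion]{A short proof of the functional inequalities for Brownian motion with sticky-reflecting boundary diffusion}
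\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short self-contained proof of the geometric bounds of Bormann, von Renesse and Wang on the Poincar\'e and logarithmic Sobolev constants of Brownian motion with sticky reflection, with or without boundary diffusion. All estimates between boundary and interior come from one $L^1$ trace inequality, and the boundary entropy is handled by one Taylor expansion. The constants are at least as good as the original ones, lower curvature bounds are not needed, and dimension two is included. The original statement requires one correction: the width of the boundary collar must stay below the injectivity radius of the boundary. An example shows that the bounds fail otherwise.
\end{abstract}

\maketitle

\section{Introduction and description of main results}

Throughout, $\Om$ is a compact connected smooth Riemannian manifold of dimension $d\ge2$, and its boundary $\dOm$ is smooth and connected, with outer unit normal $N$. Sticky-reflecting Brownian motion is the diffusion whose generator acts as $\Delta$ in the interior and as $\beta\Delta^\tau-\gamma\,\partial/\partial N$ on $\dOm$; see \cite{gv} for a construction. Here $\tau$ marks tangential operators, $\gamma>0$, and we take $\beta=1$ (boundary diffusion) or $\beta=0$ (purely sticky reflection). With $\lo,\ld$ the normalised volume measures, the process is reversible for
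\[
\laa=\al\lo+(1-\al)\ld,\qquad\text{where}\quad \frac{\al}{1-\al}=\gamma v,\quad v:=\frac{|\Om|}{|\dOm|}.
\]

Konarovskyi, Marx and von Renesse \cite{kmr} bounded its spectral gap in positive curvature by interpolating between two estimates of the boundary variance. Bormann, von Renesse and Wang \cite{brw} extended this to general curvature bounds and to the logarithmic Sobolev constant. Weighted versions are treated in \cite{bormann}, and super and weak Poincar\'e inequalities in \cite{wang}. Our purpose is to prove the main result of \cite{brw} by a shorter route. References to \cite{brw} are to its arXiv version, the only one we have consulted.

\smallskip
For $f\in C^1(\Om)$ put
\[
E(f)=\int_\Om|\nabla f|^2d\lo,\quad E^\tau(f)=\int_\dOm|\nabla^\tau f|^2d\ld,\quad D(f)=\int_\dOm f\,d\ld-\int_\Om f\,d\lo .
\]
Let $C_\al$ and $L_\al$ be the best constants bounding $\Var_{\laa}(f)$ and $\Ent_{\laa}(f^2)$ by a multiple of $\al E(f)+(1-\al)E^\tau(f)$. For $\beta=0$ the energy is $\al E(f)$, and the constants are called $\hat C_\al,\hat L_\al$. Likewise $C_\Om,L_\Om$ belong to $(\lo,E)$ and $C_\dOm,L_\dOm$ to $(\ld,E^\tau)$. We write $|\cdot|_q$ for the norm of $L^q(\lo)$ and $C_{q,2}$ for the best constant in $|f-\int f\,d\lo|_q\le C_{q,2}E(f)^{1/2}$. Call $p\in[2,\infty)$ \emph{admissible} if $(d-2)p\le 2d-2$. For such $p$, both $C_{p,2}$ and $C_{2p-2,2}$ are finite by the Sobolev embedding theorem.

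Let $k,\kappa\in\mathbb R$ be upper bounds for the sectional curvature and for the second fundamental form $\Pi(X,Y)=\langle\nabla_XN,Y\rangle$. Let $h$ solve
\[
h''+kh=0,\qquad h(0)=1,\quad h'(0)=-\kappa,
\]
and let $h^{-1}(0)\in(0,\infty]$ be its first positive zero. Denote by $\rho$ the distance to $\dOm$. The injectivity radius $i_\dOm>0$ is the supremum of all $r$ for which $(x,t)\mapsto\exp_x(-tN)$ maps $\dOm\times[0,r]$ diffeomorphically onto $\{\rho\le r\}$. For
\begin{equation}\label{eq:range}
0<r<\min\{h^{-1}(0),\,i_\dOm\}
\end{equation}
define, on $\{\rho<r\}$,
\[
\psi_r=1-\frac\rho r,\qquad m_r=\Bigl(\frac1r-(d-1)\frac{h'}{h}(\rho)\,\psi_r\Bigr)^+,
\]
and extend both functions by zero. With $r$ as in \eqref{eq:range} and $p$ admissible, set
\begin{align*}
M&=\inf_r|m_r|_\infty, & K_1&=v^2\inf_r\bigl(|\psi_r|_2+C_\Om^{1/2}|m_r|_2\bigr)^2,\\
T_p&=v\bigl(p\,C_{2p-2,2}^{\,p-1}+M\,C_{p,2}^{\,p}\bigr), & \Kb&=T_2=v\bigl(2C_\Om^{1/2}+MC_\Om\bigr),\\
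\Lambda(\al)&=\frac{\log\al-\log(1-\al)}{2\al-1}, & \Lb&=2T_2+\inf_{p>2}\frac{p}{e(p-2)}\,T_p^{2/p},
\end{align*}
where $\Lambda(1/2)=2$.

\begin{theorem}\label{thm:main}
Every $f\in C^1(\Om)$ satisfies
\begin{equation}\label{eq:three}
D(f)^2\le K_1E(f),\quad \Var_{\ld}(f)\le\Kb E(f),\quad \Ent_{\ld}(f^2)\le\Lb E(f).
\end{equation}
For every $\al\in(0,1)$,
\begin{align}
C_\al&\le\max\Bigl\{C_\Om+(1-\al)K_1,\ C_\dOm\frac{(1-\al)\Kb+\al C_\Om+\al(1-\al)K_1}{(1-\al)\Kb+\al C_\dOm}\Bigr\},\label{eq:C}\\
L_\al&\le\inf_{s,t\in[0,1]}\max\Bigl\{L_\Om+\tfrac{1-\al}{\al}s\Lb+(1-\al)\Lambda(\al)(C_\Om+t\Kb+K_1),\label{eq:L}\\
&\hspace{3.3cm}(1-s)L_\dOm+\al\Lambda(\al)(1-t)C_\dOm\Bigr\},\notag\\
\hat C_\al&\le C_\Om+\tfrac{1-\al}{\al}\Kb+(1-\al)K_1,\label{eq:Chat}\\
\hat L_\al&\le L_\Om+\tfrac{1-\al}{\al}\Lb+(1-\al)\Lambda(\al)(C_\Om+\Kb+K_1).\label{eq:Lhat}
\end{align}
\end{theorem}

\begin{remark}\label{rem:compare}
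This is the combination of Propositions 2.1, 2.4, 3.1, 4.1, 5.1 and 6.5 of \cite{brw}, with the following differences.
\begin{enumerate}
\item After the coarea formula and optimisation in $\eps$, the constant $K_1$ of \cite{brw} is ours with $|m_r|_2^2$ increased by a nonnegative term. That term involves lower bounds on the Ricci curvature and on $\Pi$, which we do not need. The formula for $\Kb$ is the same.
\item In $\Lb$, \cite{brw} has the sum of the $2/p$-th powers of the two summands of $T_p$, which is at least $T_p^{2/p}$. It also assumes $d\ge3$.
\item In \cite{brw}, $r$ ranges over all of $(0,h^{-1}(0))$. The proof there needs $\rho$ to be smooth on the collar, and for this it invokes the inequality $i_\dOm\ge h^{-1}(0)$. Whenever that inequality holds, \eqref{eq:range} is the same range. It does not hold in general, and with the larger range each of the bounds \eqref{eq:three}--\eqref{eq:Lhat} is false (Section \ref{sec:counter}). So we prove the result with this necessary correction.
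\end{enumerate}
The alternative semigroup estimate in \cite[Section 6.3]{brw} is not considered here.
\end{remark}

The proof is shorter for two reasons. First, we integrate by parts only once, against an arbitrary \emph{nonnegative} function, and then insert the powers $|f-\int f\,d\lo|^p$. This replaces the separate computations of \cite{brw}. It also removes the upper Laplacian comparison, and with it the second variation formula and the index lemma. Second, a Taylor expansion bounds the entropy directly by $L^p$ norms. This replaces the chain formed by Rothaus' lemma, the convexity of $r\mapsto\log\|f\|_{1/r}$ and a linearisation. The remaining tools are elementary and are proved in full, so that the proof of Theorem \ref{thm:main} quotes no functional inequality or comparison theorem.

The ideas have the following sources. The interpolation comes from \cite{kmr,brw}, the cut-off $\psi_r$ from \cite{brw}, and the treatment of the entropy of a mixture from Chafa\"i and Malrieu \cite{cm}. The closest precedent for the first simplification is Wang \cite[Section 3]{wang}, who estimates $D(f)$ through $|f-\int f\,d\lo|$ in order to prove weak Poincar\'e inequalities. The second adapts the classical proof of Rothaus' lemma \cite{rothaus,bgl}. Related trace inequalities on collars appear in \cite{cch}.

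\section{Poincar\'e Inequality}

We begin with the interpolation of \cite{kmr}. The argument $f$ of $E$, $E^\tau$ and $D$ is omitted from now on.

\begin{proposition}\label{prop:pi}
The first two inequalities in \eqref{eq:three} imply \eqref{eq:C}.
\end{proposition}

\begin{proof}
For $t\in[0,1]$ we have
\begin{equation}\label{eq:interp}
\Var_{\ld}(f)\le t\Kb E+(1-t)C_\dOm E^\tau .
\end{equation}
With $A=C_\Om+(1-\al)K_1$ and $B=\frac{1-\al}{\al}\Kb$, it follows that
\begin{equation}\label{eq:var}
\begin{split}
\Var_{\laa}(f)&=\al\Var_{\lo}(f)+(1-\al)\Var_{\ld}(f)+\al(1-\al)D^2\\
&\le(A+tB)\,\al E+(1-t)C_\dOm\,(1-\al)E^\tau .
\end{split}
\end{equation}
If $A\ge C_\dOm$, take $t=0$. Otherwise take $t=(C_\dOm-A)/(C_\dOm+B)$. Then both coefficients equal $C_\dOm(A+B)/(C_\dOm+B)$, which is the second entry in \eqref{eq:C}.
\end{proof}

The next lemma is the only place where the geometry enters.

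\begin{lemma}\label{lem:trace}
For $r$ as in \eqref{eq:range} and every Lipschitz function $u\ge0$ on $\Om$,
\[
\int_\dOm u\,d\ld\le v\int_\Om\bigl(\psi_r|\nabla u|+m_ru\bigr)\,d\lo .
\]
\end{lemma}

\begin{proof}
On $\{\rho\le r\}$ the function $\rho$ is smooth and satisfies the classical estimate (cf.\ \cite{kasue})
\begin{equation}\label{eq:comp}
\Delta\rho\ge(d-1)\frac{h'}{h}(\rho).
\end{equation}
To see this, let $J(t)$ be the image of a nonzero $\xi\in T_x\dOm$ under the differential of $x\mapsto\exp_x(-tN)$. It is a nonvanishing Jacobi field, orthogonal to $\nabla\rho$, with $J'=\nabla_J\nabla\rho$. Thus $y=|J|$ satisfies
\[
yy'=\Hess\rho(J,J),\qquad yy''=|J'|^2-(y')^2-\sect(J,\nabla\rho)\,y^2\ge-ky^2,
\]
and $y'(0)\ge-\kappa y(0)$. Hence $y'h-yh'$ is nonnegative at $0$ and nondecreasing on $[0,r]$. This means $\Hess\rho(J,J)\ge(h'/h)|J|^2$. Every nonzero vector orthogonal to $\nabla\rho$ is such a $J(t)$, so taking the trace gives \eqref{eq:comp}.

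The vector field $-u\psi_r\nabla\rho$ equals $uN$ on $\dOm$ and vanishes on $\{\rho=r\}$. By the divergence theorem,
\[
\int_\dOm u\,d\ld=v\int_{\{\rho<r\}}\Bigl(-\psi_r\langle\nabla u,\nabla\rho\rangle+u\Bigl(\frac1r-\psi_r\Delta\rho\Bigr)\Bigr)d\lo .
\]
Now use $|\nabla\rho|=1$, $u\ge0$ and \eqref{eq:comp}.
\end{proof}

\begin{proposition}\label{prop:moments}
Let $f\in C^1(\Om)$ and $g=f-\int f\,d\lo$. For every admissible $p$,
\[
\Bigl(\int_\dOm|g|\,d\ld\Bigr)^2\le K_1E,\qquad \Bigl(\int_\dOm|g|^p\,d\ld\Bigr)^{2/p}\le T_p^{2/p}E .
\]
In particular, the first two inequalities in \eqref{eq:three} hold.
\end{proposition}

\begin{proof}
We may assume $E=1$, so that $|g|_q\le C_{q,2}$ and $|g|_2\le C_\Om^{1/2}$. Lemma \ref{lem:trace} for $u=|g|$ and $u=|g|^p$, followed by the Cauchy--Schwarz inequality, gives
\[
\int_\dOm|g|\,d\ld\le v\bigl(|\psi_r|_2+|m_r|_2|g|_2\bigr),\qquad
\int_\dOm|g|^pd\ld\le v\bigl(p|g|_{2p-2}^{p-1}+|m_r|_\infty|g|_p^p\bigr).
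\]
Take the infimum over $r$. Finally, $|D|\le\int|g|\,d\ld$ and $\Var_{\ld}(f)\le\int g^2d\ld$.
\end{proof}

The first nonzero Steklov eigenvalue is $\sigma=v\inf_fE/\Var_{\ld}(f)$. We therefore also recover \cite[Corollary 2.1]{brw}, with the range \eqref{eq:range}.

\begin{corollary}
$\sigma\ge\bigl(2C_\Om^{1/2}+MC_\Om\bigr)^{-1}$.
\end{corollary}

\subsection{Example: Ball in $\mathbb R^2$}
For the unit disc we have $h(t)=1-t$, $i_\dOm=1$, $v=1/2$ and $C_\Om\approx1/3.39$. Letting $r\uparrow1$ gives $M=2$, $|\psi_r|_2^2\to1/2$ and $|m_r|_2\to2$. Hence $\Kb\approx0.838$, as in \cite{brw}, and $K_1\le(8^{-1/2}+C_\Om^{1/2})^2\approx0.80$. The general formula for $K_1$ in \cite{brw} coincides with ours in this case. The smaller value $C_\Om/4$ reported there cannot be correct, since $f=|x|^2$ has $D^2=E/8$.

\section{Logarithmic Sobolev Inequality}

The entropy is interpolated like the variance, once the two-point inequality of Higuchi and Yoshida and of Diaconis and Saloff-Coste \cite{dsc} is available. We include a proof for completeness; a calculus proof due to Bobkov can be found in \cite{sc}.

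\begin{lemma}\label{lem:two}
If $a,b\ge0$ and $\al a^2+(1-\al)b^2=1$, then
\[
\al a^2\log a^2+(1-\al)b^2\log b^2\le\al(1-\al)\Lambda(\al)(a-b)^2 .
\]
\end{lemma}

\begin{proof}
In terms of $x=\al a^2\in[0,1]$, the right side minus the left side is
\[
F(x)=\Lambda(\al)\bigl(\sqrt{(1-\al)x}-\sqrt{\al(1-x)}\bigr)^2-x\log\frac x\al-(1-x)\log\frac{1-x}{1-\al}.
\]
Differentiating,
\[
F'(x)=\frac{1-2x}{\sqrt{x(1-x)}}\bigl(w(x)-w(\al)\bigr),\qquad w(x):=\sqrt{x(1-x)}\,\Lambda(x).
\]
If $x/(1-x)=e^{2z}$, then $w(x)=z/\sinh z$. So $w$ is symmetric about $1/2$ and increasing on $(0,1/2]$. Hence $F$ is symmetric about $1/2$, and on $[0,1/2]$ it is smallest at $\min\{\al,1-\al\}$. Therefore $F\ge F(\al)=0$.
\end{proof}

\begin{proposition}\label{prop:lsi}
The three inequalities in \eqref{eq:three} imply \eqref{eq:L}.
\end{proposition}

\begin{proof}
Assume $\int f^2d\laa=1$, and let $a,b$ be the norms of $f$ in $L^2(\lo)$ and $L^2(\ld)$. By the triangle inequality in $L^2(\lo\otimes\ld)$,
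\[
(a-b)^2\le\iint(f(x)-f(y))^2\,d\lo(x)\,d\ld(y)=\Var_{\lo}(f)+\Var_{\ld}(f)+D^2 .
\]
The left side of Lemma \ref{lem:two} equals $\Ent_{\laa}(f^2)-\al\Ent_{\lo}(f^2)-(1-\al)\Ent_{\ld}(f^2)$. Estimating $\Var_{\ld}(f)$ by \eqref{eq:interp}, and $\Ent_{\ld}(f^2)$ in the same way with weight $s$, we get
\begin{equation}\label{eq:ent}
\begin{split}
\Ent_{\laa}(f^2)\le{}&\al L_\Om E+(1-\al)\bigl(s\Lb E+(1-s)L_\dOm E^\tau\bigr)\\
&+\al(1-\al)\Lambda(\al)\bigl((C_\Om+t\Kb+K_1)E+(1-t)C_\dOm E^\tau\bigr).
\end{split}
\end{equation}
The coefficients of $\al E$ and $(1-\al)E^\tau$ are the two entries in \eqref{eq:L}.
\end{proof}

\section{Purely sticky reflection case ($\beta=0$)}

For $s=t=1$ the tangential energy disappears from \eqref{eq:var} and \eqref{eq:ent}. What remains is \eqref{eq:Chat} and \eqref{eq:Lhat}, respectively.

\section{Boundary-Interior Inequalities}

Only the third inequality in \eqref{eq:three} is still to be proved.

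\begin{lemma}\label{lem:ent}
Let $\mu$ be a probability measure, $g$ a bounded measurable function, $c\in\mathbb R$ and $p>2$. Then
\[
\Ent_\mu\bigl((c+g)^2\bigr)\le2\int g^2d\mu+\frac{p}{e(p-2)}\Bigl(\int|g|^pd\mu\Bigr)^{2/p}.
\]
\end{lemma}

\begin{proof}
Fix $\delta>0$. Put $U=(c+tg)^2+\delta$, $Z=\int U\,d\mu$ and $\phi(t)=\Ent_\mu(U)$. Then $\phi'=\int U'\log(U/Z)\,d\mu$, and $\phi(0)=\phi'(0)=0$ because $U$ is constant at $t=0$. Since $U''=2g^2$ and $(U')^2\le4g^2U$,
\[
\phi''=\int\Bigl(U''\log\frac UZ+\frac{(U')^2}{U}\Bigr)d\mu-\frac{(Z')^2}{Z}\le2\int g^2\log\frac UZ\,d\mu+4\int g^2d\mu .
\]
Let $\theta=1-2/p$. By $\log x\le x^\theta/(e\theta)$ and H\"older's inequality,
\[
\int g^2\log\frac UZ\,d\mu\le\frac1{e\theta}\int g^2\Bigl(\frac UZ\Bigr)^\theta d\mu\le\frac1{e\theta}\Bigl(\int|g|^pd\mu\Bigr)^{2/p}.
\]
Use $\phi(1)\le\frac12\sup\phi''$ and let $\delta\downarrow0$.
\end{proof}

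\begin{proof}[End of the proof of Theorem \ref{thm:main}]
Apply Lemma \ref{lem:ent} with $\mu=\ld$, $c=\int f\,d\lo$ and $g=f-c$. By Proposition \ref{prop:moments}, for every admissible $p>2$,
\[
\Ent_{\ld}(f^2)\le\Bigl(2T_2+\frac{p}{e(p-2)}T_p^{2/p}\Bigr)E .\qedhere
\]
\end{proof}

\begin{remark}
Lemma \ref{lem:trace} with $u=f^2$ gives $\int f^2d\ld\le v\bigl(E+(1+M)|f|_2^2\bigr)$. So the trace operator $W^{1,2}(\lo)\to L^2(\ld)$ has norm at most $\sqrt{v(1+M)}$. This is \cite[Proposition 6.2]{brw}, with the range \eqref{eq:range}.
\end{remark}

\section{Example: The restriction on the collar width is necessary}\label{sec:counter}

This section is not used in the proof. That Steklov bounds must depend on the collar width is known from thin cylinders, see e.g.\ \cite{cch}. We twist such a cylinder to make its boundary connected, and vary its thickness so that $C_\al$ and $L_\al$ are affected too.

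\begin{proposition}
Let $d\ge3$ and $\al=1/2$. If the constants are taken as in \cite{brw}, with $r$ ranging over $(0,h^{-1}(0))$, then there is a manifold $\Om$ on which all the inequalities \eqref{eq:three}--\eqref{eq:Lhat} fail. For $d=2$ the same holds for those not involving $\Lb$.
\end{proposition}

\begin{proof}
Let $\omega>0$ be the density of the image on $\mathbb T=\mathbb R^{d-1}/2\pi\mathbb Z^{d-1}$ of the centred Gaussian measure with covariance $\frac1{10}I$. The Gaussian logarithmic Sobolev inequality \cite{gross}, applied to periodic functions, gives
\[
\Ent_{\omega\,dx}(G^2)\le\frac15\int_{\mathbb T}|\nabla G|^2\,\omega\,dx .
\]
Equip $\mathbb R^{d-1}\times[-1,1]$ with the metric $dx^2+\eps^2\omega(x)^2dy^2$. Let $\Om$ be its quotient by the isometries $(x,y)\mapsto(x+2\pi e_1,-y)$ and $(x,y)\mapsto(x+2\pi e_j,y)$, $j\ge2$.

The boundary is connected and totally geodesic. Rescaling $y$ shows that the curvature bounds, and hence $h$, can be chosen independently of $\eps$. Moreover $v=\eps(2\pi)^{1-d}$, the measure $\lo=\frac12\omega\,dx\,dy$ does not depend on $\eps$, and
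\[
E=\int_\Om\bigl(|\nabla_xf|^2+(\eps\omega)^{-2}(\partial_yf)^2\bigr)d\lo
\]
increases as $\eps\downarrow0$. So the constants $C_{q,2}$ stay bounded. Fixing one $r<h^{-1}(0)$ and one admissible $p>2$, we see that the constants $K_1,\Kb,\Lb$ of \cite{brw} all tend to $0$ with $v$.

The function $G=(\frac12\int f^2dy)^{1/2}$ is defined on $\mathbb T$ and satisfies $|\nabla G|^2\le\frac12\int|\nabla_xf|^2dy$. If $c$ is the logarithmic Sobolev constant of $[-1,1]$, then
\begin{align*}
\Ent_{\lo}(f^2)&=\Ent_{\omega\,dx}(G^2)+\int_{\mathbb T}\Ent_{dy/2}\bigl(f(x,\cdot)^2\bigr)\,\omega\,dx\\
&\le\int_\Om\Bigl(\frac15|\nabla_xf|^2+c\,(\partial_yf)^2\Bigr)d\lo .
\end{align*}
Thus $L_\Om\le1/5$ for small $\eps$. A Poincar\'e constant is at most half the corresponding logarithmic Sobolev constant \cite[Proposition 5.1.3]{bgl}, so $C_\Om\le1/10$. The right sides of \eqref{eq:C} and \eqref{eq:Chat} are therefore at most $\frac1{10}+o(1)$, and those of \eqref{eq:L} and \eqref{eq:Lhat} at most $\frac3{10}+o(1)$.

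Now take $f=\cos x_1$. Then $E\le1$ and $E^\tau\le1$, while $D^2=e^{-1/10}$, $\Var_{\ld}(f)=1/2$ and $\Ent_{\ld}(f^2)>0$ do not depend on $\eps$. So all three inequalities in \eqref{eq:three} fail for small $\eps$. Since $\Var_{\lambda_{1/2}}(f)\ge1/4$, we also have
\[
\hat C_{1/2}\ge C_{1/2}\ge\tfrac14,\qquad \hat L_{1/2}\ge L_{1/2}\ge2C_{1/2}\ge\tfrac12 .
\]
Hence \eqref{eq:C}--\eqref{eq:Lhat} fail as well.
\end{proof}

\end{document}
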